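\documentclass[preprint,aps,amsmath,amssymb]{revtex4}

\newcommand{\ev}[1]{\left\langle #1 \right\rangle}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\Sch}{\mathbb{S}}

\begin{document}

\title{Condensation and maximal entropy of area quanta with arbitrary permutation statistics in Schwarzschild spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Area quanta that are bosons or fermions according to their spin were recently found to condense at the Unruh temperature of near-horizon observers, with entropy $3\ln A$. We remove both the spin-statistics assumption and the restriction to bosons and fermions. For every permutation statistics compatible with passing to subsystems, the quanta condense at large area unless an exclusion principle holds in all levels. The entropy is $D\ln A$ plus a constant, and we determine both $D$ and the constant. We then impose the $SU(2)$ closure constraint. The spin-1 condensate survives, but its entropy at fixed particle number becomes bounded. The spin-$1/2$ Bose condensate is replaced by a two-to-one mixture of spins $1/2$ and $1$. Finally, we find the largest entropy of any state of given mean area, with its exact leading coefficient. It grows as $A^{4/5}$ if all permutation symmetries are allowed and as $A^{2/3}$ otherwise. Thus no permutation statistics and no interaction gives indistinguishable quanta with projection degeneracy the Bekenstein-Hawking entropy at large area.
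\end{abstract}

\maketitle

\section{Introduction}

A black hole with horizon area $A$ has entropy $S_{BH}=A/4\hbar$ \cite{bekenstein,hawking}, in units with $k_B=G=c=1$. A statistical explanation of this number has to say what the constituents of the horizon are and when two arrangements of them count as different. Loop quantum gravity (LQG) answers the first question with quanta of area, or ``tiles." The second question is unsettled, and the entropy depends strongly on the answer.

McGovern, Major, Scheuing, and Takis \cite{MMST} recently studied indistinguishable tiles with the projection degeneracy $2j+1$, taking integer spins to be bosons and the others to be fermions. At the Unruh temperature and large area they found a condensate of $j=1$ tiles, each of area $a_1$, with
\begin{equation}
\label{old}
S\simeq 3\ln\left(\frac{\ev{A}}{3a_1}\right).
\end{equation}
They concluded that $S_{BH}$ must come from much larger degeneracies or from other degrees of freedom. As they emphasize, no spin-statistics theorem is available for tiles. Their ensemble also omits the requirement that the horizon state be an $SU(2)$ singlet.

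In this paper we determine what follows from indistinguishability, meaning that observables commute with permutations of the tiles. Result 1 gives the condensate and its entropy, up to terms that vanish at large area, for every statistics compatible with passing to subsystems. Equation (\ref{old}) is the leading term of one case. Result 2 adds the singlet condition. Result 3 gives the maximal entropy over all states, so it does not depend on the Hamiltonian or the temperature.

The standard LQG calculations use distinguishable tiles \cite{krasnov,rovelli,ABCK}. Krasnov noticed that identifying permuted configurations in his model reduces the entropy to order $\sqrt A$ \cite{krasnov}. Alekseev, Polychronakos, and Smedb\"ack found $A^{2/3}$ for bosons with an evenly spaced spectrum, and observed that a Bose gas needs exponential degeneracy to obey an area law \cite{APS}. Gases with such holographic degeneracy were developed in \cite{GNP,asin}, and a spin-$1/2$ condensate appears in \cite{asin}. Majhi studied Bose counting with degeneracy $2j+1$ and asked how the $SU(2)$ theory modifies it \cite{majhi}.

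Outside gravity, statistics described by sets of Young diagrams go back to \cite{green,MG,HST}. Their partition functions are known to be sums of Schur functions \cite{chaturvedi,SVdJ}, and we take these sums as our starting point. The two high temperature growth rates behind Result 3 have an analogue in the singlet sector of vector models \cite{SY}.

Section \ref{framework} defines the statistics and the ensembles. Section \ref{statistics} derives the three results, each stated at the end of its subsection. Section \ref{discussion} discusses their consequences, and the appendices contain two counting estimates.

\section{Framework}
\label{framework}

A single tile has state space $V=\bigoplus_j V_j$, with $j=\tfrac12,1,\tfrac32,\dots$ and $\dim V_j=2j+1$. Its area is \cite{RS}
\[
a_j=8\pi\gamma\hbar\,x_j,\qquad x_j=\sqrt{j(j+1)} .
\]
The Barbero-Immirzi parameter $\gamma>0$ is arbitrary and fixed. We write $x=A/8\pi\gamma\hbar$ for the sum of the $x_j$ over all tiles. Near-horizon observers with proper acceleration $g$ assign the energy $E=gA/8\pi$ \cite{FGP} and the inverse temperature $\beta_U=2\pi/\hbar g$. The Boltzmann weight is therefore $e^{-bx}$ with $b=2\pi\gamma$. We use both the ensemble with a fixed number $N$ of tiles and the grand canonical ensemble with weight $e^{-b(x-\tilde\mu N)}$.

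To define a statistics, first declare each spin to be of $b$-type or $f$-type, in any way. Permutations act on $V^{\otimes N}$ with an extra minus sign whenever two $f$-type tiles are moved past each other. We call the types \emph{spin-linked} if the $b$-type spins are the integers. Schur-Weyl duality in its graded form \cite{BR} gives
\begin{equation}
\label{SW}
V^{\otimes N}=\bigoplus_{|\lambda|=N}\Sch_\lambda(V)\otimes[\lambda],
\end{equation}
where $\lambda$ runs over Young diagrams with $N$ boxes and $[\lambda]$ is an irreducible representation of the permutation group. Observables that commute with permutations act trivially on $[\lambda]$, so this factor does not label physical states \cite{MG}. A \emph{statistics} is a choice of types together with a set $\Lambda$ of allowed diagrams. Its state space is
\[
{\cal H}_\Lambda=\bigoplus_{\lambda\in\Lambda}\Sch_\lambda(V),
\]
and entropy means von Neumann entropy on this space.

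If one tile is ignored, $[\lambda]$ splits into the representations obtained by removing one box from $\lambda$. Subsystems therefore obey the same statistics when $\Lambda$ is closed under removal of boxes. We call $\Lambda$ \emph{admissible} if it has this property and is infinite, so that $N$ can be large. Some examples are:
\begin{itemize}
\item Diagrams with at most one row. These give ordinary bosons and fermions, and with spin-linked types they give the model of \cite{MMST}.
\item Diagrams with at most $P$ rows. These give parastatistics of order $P$ \cite{green}.
\item The \emph{hook} $H(P,Q)=\{\lambda:\lambda_{P+1}\le Q\}$ \cite{HST}.
\item All diagrams. We call this \emph{unrestricted} statistics.
\end{itemize}
Reversing all types multiplies the permutation action by the sign character. Doing so while transposing every diagram thus leaves ${\cal H}_\Lambda$ unchanged.

We need three standard facts \cite{BR,macdonald}.

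(i) Call the states $\ket{j,m}$ \emph{letters} and list them in any order. A \emph{tableau} is a filling of a diagram with letters that increase weakly along rows and down columns, with no $b$-type letter repeated in a column and no $f$-type letter repeated in a row. The tableaux of shape $\lambda$ label a basis of $\Sch_\lambda(V)$, and their entries give the occupation numbers.

(ii) One has $\Sch_\lambda(W\oplus V')=\bigoplus_{\tau\subseteq\lambda}\Sch_\tau(W)\otimes\Sch_{\lambda/\tau}(V')$. The last factor has a basis labeled by tableaux of skew shape $\lambda/\tau$.

(iii) Let $z_b(s)$ and $z_f(s)$ be the sums of $(2j+1)e^{-sx_j}$ over the spins of each type. The trace $\chi_\lambda(s)$ of $e^{-sx}$ on $\Sch_\lambda(V)$ is the Schur function evaluated at the power sums
\[
y_n(s)=z_b(ns)+(-1)^{n-1}z_f(ns).
\]

\section{Quantum statistical mechanics}
\label{statistics}

The partition function at zero chemical potential is $Z_\Lambda(s)=\sum_{\lambda\in\Lambda}\chi_\lambda(s)$. It has no product form for general $\Lambda$, so we compare it with the sums over single rows, over single columns, and over all diagrams:
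\begin{align}
Z_{row}(s,t)&=\sum_{n\ge0} t^n\chi_{(n)}=\exp\sum_{n\ge1}\frac{y_nt^n}{n},\nonumber\\
Z_{col}(s,t)&=\sum_{n\ge0} t^n\chi_{(1^n)}=\exp\sum_{n\ge1}\frac{(-1)^{n-1}y_nt^n}{n},\label{sums}\\
Z_{all}(s)&=\sum_\lambda\chi_\lambda=\exp\Big(\sum_{n\ge1}\frac{y_n^2}{2n}+\sum_{n\ {\rm odd}}\frac{y_n}{n}\Big).\nonumber
\end{align}
The last line is the Schur-Littlewood identity written in power sums (\cite{macdonald}, Sec.~I.5, Example 4). We omit $t$ when $t=1$. Appendix \ref{single} shows that
\begin{equation}
\label{zbound}
z(s):=z_b(s)+z_f(s)\le\frac{4}{s^2},\qquad\text{and hence}\qquad |y_n(s)|\le\frac{4}{n^2s^2}.
\end{equation}
All three sums are therefore finite for $s>0$ and $0\le t\le1$.

\subsection{Condensation}
\label{cond}

The entropies derived here are given in equations (\ref{SN}) and (\ref{SGC}). The method is to cut each tableau into a large part containing only condensate tiles and a remainder whose size stays bounded on average.

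Let $\Lambda$ be admissible. Let $p\in\{0,1,\dots,\infty\}$ be the supremum of those $n$ for which $\Lambda$ contains every rectangle with $n$ rows. Define $q$ in the same way using columns. Since $\Lambda$ is infinite, $p+q\ge1$. Call a spin \emph{open} if the number of tiles with that spin is unbounded on ${\cal H}_\Lambda$. By (i), a $b$-type spin is open exactly when $p\ge1$, and an $f$-type spin exactly when $q\ge1$. In particular an open spin exists whenever both types occur. If no spin is open, every level obeys an exclusion principle and none can be macroscopically occupied.

Otherwise let $j_*$ be the smallest open spin, and write $x_*=x_{j_*}$ and $a_*=a_{j_*}$. After reversing types and transposing if necessary, we may assume that $j_*$ is of $b$-type. Set
\begin{equation}
\label{Ddef}
d=2j_*+1,\qquad r=\min(p,d),\qquad D=dr-\tfrac12r(r-1).
\end{equation}
We list the letters $w_1<\dots<w_d$ of spin $j_*$ before all others. They cannot repeat in a column, so $w_i$ appears only in the first $i$ rows.

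The \emph{core} of a tableau consists of the $w$'s in its first $r$ rows. The \emph{cloud} is $c=(R_1,\dots,R_r,T)$, where $R_i$ is the rest of row $i$ and $T$ is the tableau below row $r$. The core and the cloud determine the tableau. Appendix \ref{cores} shows that the number of possible cores with $n$ boxes is
\begin{equation}
\label{Omega}
\Omega_n\sim\frac{\kappa\,n^{D-1}}{(D-1)!},
\end{equation}
where $\kappa>0$ depends only on $d$ and $r$, and $\sim$ means that the ratio tends to one. Prefixing $w_1$ to the first row shows that $\Omega_n\le\Omega_{n+1}$.

Let $|c|$ be the number of tiles in a cloud and $x(c)$ their total dimensionless area. The excess area of the whole state, $\xi=x-Nx_*$, depends only on the cloud, since $\xi=x(c)-|c|x_*$. The $N$-tile partition function is $e^{-bNx_*}\tilde Z_N$, with
\begin{equation}
\label{ZN}
\tilde Z_N=\sum_c\Omega_N(c)\,e^{-b\xi(c)}.
\end{equation}
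The sum runs over all clouds of allowed tableaux, and $\Omega_N(c)\le\Omega_{N}$ counts the cores that complete $c$ to an allowed tableau with $N$ boxes.

We first show that the cloud weights are summable. The number of tiles with $j\le j_*$ in a cloud is at most a constant $L_0$. For $j<j_*$ this holds because these spins are not open. Tiles of spin $j_*$ can lie in the cloud only if $r=p<d$, and then only in $T$. In that case some rectangle with $r+1$ rows is forbidden. So $T$ has a bounded number of columns, each containing each $w_i$ at most once.

Put $\eta=1-x_*/x_{j_*+1/2}>0$. Then $x_j-x_*\ge\eta x_j$ for $j>j_*$, and hence $\xi(c)\ge\eta x(c)-L_0x_*$. Also $\sum_ce^{-sx(c)}\le Z_{row}(s)^rZ_{all}(s)$ for every $s>0$. Taking $s=b\eta/2$ gives
\begin{equation}
\label{summable}
\sum_c\,[1+x(c)]^m\,e^{-b\xi(c)}<\infty\qquad\text{for all }m\ge0 .
\end{equation}
Both $|c|$ and $|\xi(c)|$ are at most constant multiples of $x(c)$.

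Next we find the limit of $\Omega_N(c)/\Omega_N$. Call a core \emph{$\ell$-wide} if each of its first $r-1$ rows is at least $\ell$ boxes longer than the next, and row $r$ begins with $\ell$ copies of $w_r$. Given any core, prefix $(r-i+1)\ell$ copies of $w_i$ to row $i$ for each $i\le r$. Each row moves further right than the one below it, so the columns remain strictly increasing. This is an injection into the $\ell$-wide cores. At least $\Omega_{n-\ell r(r+1)/2}$ cores of size $n$ are therefore $\ell$-wide, and by (\ref{Omega}) their fraction tends to one.

Fix a cloud and let $\nu$ be the shape of $T$. If $\ell\ge|c|$, every $\ell$-wide core fits together with $c$ to form a tableau. Indeed, for $i>1$ the boxes of $R_i$ lie under core letters, which are smaller. The top row of $T$ lies under copies of $w_r$, which are smaller than all its entries.

It remains to decide whether the resulting shape is allowed. Call $c$ \emph{persistent} if $r$ rows of length $n$ placed above $\nu$ form a diagram of $\Lambda$ for every $n\ge\nu_1$. If $c$ is persistent, the glued shape is contained in such a diagram and so is allowed. If not, then for large enough $\ell$ the glued shape contains a forbidden diagram and so is forbidden. Hence
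\[
\lim_{N\to\infty}\frac{\Omega_N(c)}{\Omega_N}=
\begin{cases}1&\text{if $c$ is persistent,}\\0&\text{otherwise.}\end{cases}
\]

By (\ref{summable}), dominated convergence applies to (\ref{ZN}) and gives
\begin{equation}
\label{Zcl}
\tilde Z_N\sim\Omega_NZ_{cl},\qquad Z_{cl}=\sum_{c\ {\rm persistent}}e^{-b\xi(c)} .
\end{equation}
The empty cloud is persistent, so $Z_{cl}\ge1$. For the same reason the distribution of the cloud converges, together with all moments of $|c|$ and $\xi$, to the distribution $e^{-b\xi}/Z_{cl}$ on persistent clouds. Its entropy $S_{cl}=\ln Z_{cl}+b\ev{\xi}_{cl}$ is finite. The entropy at fixed $N$ is then $\ln\tilde Z_N+b\ev{\xi}=\ln\Omega_N+S_{cl}+o(1)$.

In the grand canonical ensemble put $\delta=b(x_*-\tilde\mu)$. The partition function $\Xi=\sum_Ne^{-\delta N}\tilde Z_N$ converges exactly when $\delta>0$, and the mean area diverges only as $\delta\to0$. In that limit (\ref{Omega}) and (\ref{Zcl}) give
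\[
\Xi\sim\kappa Z_{cl}\,\delta^{-D},\qquad \ev N\sim\frac D\delta,\qquad \ev{N^2}\sim\frac{D(D+1)}{\delta^2}.
\]
Any bounded range of $N$ has vanishing probability, so the cloud has the same limit as before. Substituting in $S=\ln\Xi+\delta\ev N+b\ev\xi$ completes the derivation.

\medskip\noindent\textbf{Result 1.} \emph{Let the statistics be admissible and have an open spin. In both ensembles the mean number of tiles with $j\ne j_*$ stays bounded as the area grows, and $\ev A=a_*\ev N+O(\hbar)$. At fixed $N$ the variance of $A$ is bounded and}
\begin{equation}
\label{SN}
S=(D-1)\ln\frac{\ev A}{a_*}+\ln\frac{\kappa}{(D-1)!}+S_{cl}+o(1).
\end{equation}
\emph{In the grand canonical ensemble $\Delta A/\ev A\to D^{-1/2}$ and}
\begin{equation}
\label{SGC}
S=D\ln\left(\frac{\ev A}{Da_*}\right)+D+\ln\kappa+S_{cl}+o(1).
\end{equation}
\medskip

Table \ref{tab} lists the main cases. For spin-linked types $j_*$ is $1/2$ or $1$, so $D$ can only be $2$, $3$, $5$, or $6$, whichever admissible $\Lambda$ is chosen.

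\begin{table}
\begin{tabular}{l|cccc|c}
Statistics & $\ j_*\ $ & $\ r\ $ & $\ D\ $ & $\ \kappa\ $ & $\ k\ $\\ \hline
Spin-linked, one row \cite{MMST} & 1 & 1 & 3 & 1 & 0\\
Spin-linked, order 2 & 1 & 2 & 5 & 3/8 & 1\\
Spin-linked, finite order $\ge3$ & 1 & 3 & 6 & 1/8 & 2\\
All spins bosons & 1/2 & 1 & 2 & 1 & 0\\
All spins parabosons of order $\ge2$ & 1/2 & 2 & 3 & 1/2 & 0\\
Unrestricted, any types & 1/2 & 2 & 3 & 1/2 & 0
\end{tabular}
\caption{\label{tab} The coefficient of $\ln A$ is $D$ in the grand canonical ensemble and $D-1$ at fixed $N$. With the closure constraint these become $k+1$ and $k$.}
\end{table}

In the model of \cite{MMST} the cloud is a free gas of the spins $j\neq1$, and (\ref{SGC}) becomes
\begin{equation}
\label{special}
S=3\ln\left(\frac{\ev A}{3a_1}\right)+3+\sum_{j\ne1}(2j+1)\left[\frac{u_j}{e^{u_j}\pm1}\pm\ln\left(1\pm e^{-u_j}\right)\right]+o(1).
\end{equation}
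Here $u_j=b(x_j-\sqrt2)$, and the upper signs apply to fermions. This is the entropy of the whole mixture. At the value $\gamma\simeq0.2734$ used in \cite{MMST}, the spins $j=2,3,\dots,6$ contribute $2.73$, $0.96$, $0.30$, $0.08$, and $0.02$. The bosonic constant is thus about $7.1$, which accounts for the offset of $7$ in Fig.~1(a) of that paper.

\subsection{The closure constraint}
\label{closure}

In the $SU(2)$ Chern-Simons description at large level, horizon states are $SU(2)$ singlets \cite{ENP}. Since $SU(2)$ commutes with permutations and with the area, we can impose this closure condition on ${\cal H}_\Lambda$. The outcome is equation (\ref{Sclosed}). In this subsection $\tilde Z^0_N$ denotes the sum of $e^{-b\xi}$ over $N$-tile singlets.

Apply fact (ii) with $W=V_{j_*}$. The $N$-tile space splits into blocks $\Sch_\tau(W)\otimes B$, where $B$ is the subspace of $\Sch_{\lambda/\tau}(V')$ with given numbers of tiles of each spin. A block contains
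\begin{equation}
\label{singlets}
\sum_Jm_\tau(J)\,m_B(J)
\end{equation}
singlets, where $m_\tau(J)$ and $m_B(J)$ are the multiplicities of total spin $J$ in the two factors. Fill row $i$ of $\tau$ with $w_i$. This turns each basis tableau of $B$ into an allowed tableau with the area of the block. Its cloud $c$ and the row lengths $\tau_1,\dots,\tau_r$, whose sum is $N-|c|$, determine both the block and the basis vector of $B$.

\emph{The case $j_*=1$.} We use Elliott's rule for restricting $SU(3)$ to $SO(3)$ \cite{elliott}. Let $l_-\le l_+$ be the numbers $\tau_1-\tau_2$ and $\tau_2-\tau_3$ in increasing order, and let $K=l_-,l_--2,\dots\ge0$. Each $K>0$ contributes the spins $J=K,K+1,\dots,K+l_+$. The value $K=0$ contributes $J=l_+,l_+-2,\dots\ge0$.

It follows that $m_\tau(J)\le2J+1$, so (\ref{singlets}) is at most $\dim B$. For a given cloud there are at most $(N+1)^{r-1}$ choices of row lengths. For any function $F\ge0$ of the numbers of tiles with spins $j\ne j_*$, we obtain
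\begin{equation}
\label{upper}
\sum_{\rm singlets}Fe^{-b\xi}\le(N+1)^{r-1}\sum_cF(c)\,e^{-b\xi(c)} .
\end{equation}

For a lower bound, take diagrams $\tau$ with at most $r$ rows, all of even length, and with $\tau_1>\tau_3$. By Elliott's rule each contains both $J=0$ and $J=2$. For even $N$, take $|\tau|=N$ and use its singlet. For odd $N$, take $|\tau|=N-1$, add one spin-2 tile to the first row, and couple it to $J=2$. These shapes are allowed because $r\le p$. For large $N$ this gives at least a constant times $N^{r-1}$ singlets with $\xi\le x_2-x_1$.

\emph{The case $j_*=1/2$, $r=2$.} Here $\Sch_\tau(W)$ is irreducible, with spin $(\tau_1-\tau_2)/2$. Again (\ref{singlets}) is at most $\dim B$. It vanishes unless $\tau_1-\tau_2\le2x(c)$, because the total spin in $B$ is at most $x(c)$. So (\ref{upper}) holds with the prefactor replaced by a factor $2x(c)+1$ inside the sum. For even $N$ the diagram with two equal rows is a singlet with $\xi=0$. For odd $N\ge3$, take $|\tau|=N-1$ and $\tau_1-\tau_2=2$, and add a spin-1 tile to the first row. This gives a singlet with $\xi=x_1-x_{1/2}$.

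\emph{The ordinary Bose gas.} Now let all spins be bosons. The $n_{1/2}$ tiles of spin $1/2$ form a single multiplet of spin $n_{1/2}/2$, which the other tiles have to cancel. The number of singlets is therefore at most the number of occupation states $\{n_{jm}\}_{j\ge1}$ with $\sum mn_{jm}=n_{1/2}/2$. For this gas we define the excess area by
\[
\xi=x-N\bar x,\qquad \bar x=\tfrac13(2x_{1/2}+x_1)=\tfrac13(\sqrt3+\sqrt2).
\]
Eliminating $n_{1/2}$ gives
\[
N=\sum_{j\ge1,\,m}(1+2m)\,n_{jm},\qquad
\xi=\sum_{j\ge1,\,m}v_{jm}n_{jm},\qquad
v_{jm}=x_j-\sqrt2+\theta(1-m),
\]
where $\theta=(2\sqrt2-\sqrt3)/3\simeq0.37$. We have $v_{11}=0$, $v_{10}=\theta$, and $v_{1,-1}=2\theta$. For $j>1$, the inequality $x_j-\sqrt2\ge j-1$ gives $v_{jm}\ge(1-\theta)(j-1)$.

At fixed $N$ the other occupations determine $n_{11}$. Sums over singlets are thus bounded by sums over a free Bose gas in the modes $(j,m)\ne(1,1)$, with energies $v_{jm}$. These energies are positive and grow linearly in $j$. The partition function of this gas is finite and independent of $N$, and so is the mean of $\sum jn_{jm}$ over its modes.

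For the lower bound write $N=3l+2i$ with $i\in\{0,1,2\}$. Take $2l$ tiles of spin $1/2$ and $l+2i$ tiles of spin $1$. The latter contain total spin $l$, so there is a singlet, and it has $\xi=2i\theta$.

In each of the three cases, $\tilde Z_N^0$ lies between two positive constants times $N^k$ for large $N$. The exponent is $k=r-1$ in the first case and $k=0$ in the others. Dividing the upper bounds by the lower bounds, and using (\ref{summable}) in the first two cases, shows that $\ev{|\xi|}$ is bounded. In the first two cases the mean number of tiles with $j\ne j_*$ is bounded in the same way. In the third case the same argument gives $\ev{n_1}=N/3+O(1)$ and $\ev{n_{1/2}}=2N/3+O(1)$. In the grand canonical ensemble, with $\bar x$ replacing $x_*$ in the third case, $\Xi$ is of order $\delta^{-k-1}$ and $\ev N$ is of order $1/\delta$.

\medskip\noindent\textbf{Result 2.} \emph{Impose the closure constraint. For every admissible statistics with $j_*=1$ the condensate survives; set $k=r-1$. For every admissible statistics with $j_*=1/2$ and $r=2$ it also survives; set $k=0$. For ordinary bosons of all spins it is replaced by a condensate with two thirds of the tiles in spin $1/2$ and one third in spin $1$; set $k=0$. In each case}
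\begin{equation}
\label{Sclosed}
S=\begin{cases}k\ln(\ev A/\hbar)+O(1)&\text{at fixed }N,\\ (k+1)\ln(\ev A/\hbar)+O(1)&\text{in the grand canonical ensemble.}\end{cases}
\end{equation}

\subsection{Maximal entropy}
\label{maxent}

Interactions, or a different temperature, could remove the condensate. We therefore compute the largest entropy of any density matrix on ${\cal H}_\Lambda$ with mean dimensionless area $x$. The answer is equation (\ref{Smax}). By the Gibbs variational principle,
\begin{equation}
\label{gibbs}
S_{max}(x)=\min_{s>0}\left[sx+\ln Z_\Lambda(s)\right].
\end{equation}

Equations (\ref{sums}) and (\ref{zbound}) give
\[
\ln Z_\Lambda\le\ln Z_{all}\le\frac{8\zeta(5)}{s^4}+\frac{7\zeta(3)}{2s^2}.
\]
Choosing $s=2(\zeta(5)/x)^{1/5}$, we find for every state
\begin{equation}
\label{universal}
S\le\frac52\,\zeta(5)^{1/5}x^{4/5}+\frac{7\zeta(3)}{8\,\zeta(5)^{2/5}}\,x^{2/5}
\le2.52\,x^{4/5}+1.04\,x^{2/5}.
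\end{equation}

To find the exact growth, suppose that the $b$-type spins have a limiting density $\phi$ among all spins. For spin-linked types $\phi=1/2$. The number of $b$-type letters with $x_j\le u$ is then $2\phi u^2+o(u^2)$. So $s^2z_b\to4\phi$ as $s\to0$, and likewise $s^2z_f\to4(1-\phi)$. Thus $s^2y_n$ tends to $4/n^2$ for odd $n$ and to $4(2\phi-1)/n^2$ for even $n$. The bound (\ref{zbound}) lets us take these limits term by term in (\ref{sums}):
\begin{equation}
\label{limits}
\begin{gathered}
s^2\ln Z_{row}\to(3+\phi)\zeta(3),\qquad s^2\ln Z_{col}\to(4-\phi)\zeta(3),\\
s^4\ln Z_{all}\to\tfrac14\left[31+(2\phi-1)^2\right]\zeta(5).
\end{gathered}
\end{equation}
The first two values are also obtained by taking $s\to0$ at fixed $t<1$ and then $t\to1$.

Now let $\Lambda$ be admissible and not unrestricted. It omits some diagram, and hence some $L\times L$ square. Let ${\cal F}$ be the set of pairs $(P,Q)$ with $H(P,Q)\subseteq\Lambda$. All these pairs have $P,Q<L$, and ${\cal F}$ contains $(1,0)$ or $(0,1)$. Define
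\begin{equation}
\label{hdef}
h=\max_{(P,Q)\in{\cal F}}\left[(3+\phi)P+(4-\phi)Q\right].
\end{equation}
We show that $s^2\ln Z_\Lambda\to h\zeta(3)$.

For each pair $(P,Q)\notin{\cal F}$ with $P,Q<L$, pick a forbidden diagram in $H(P,Q)$. Choose $M\ge L$ so that all of these fit in an $M\times M$ square. Given $\lambda\in\Lambda$, let $P$ and $Q$ be the numbers of its rows and columns that are longer than $M$. Then $P,Q<L$, and $\lambda$ contains every diagram of $H(P,Q)$ that fits in the square. Hence $(P,Q)\in{\cal F}$.

All boxes of $\lambda$ outside these $P$ rows and $Q$ columns lie in the square. Cut a tableau into the $P$ rows, what remains of the $Q$ columns, and the leftover boxes. This gives
\[
Z_\Lambda\le(1+z)^{M^2}\sum_{(P,Q)\in{\cal F}}Z_{row}^P\,Z_{col}^Q ,
\]
and so $\limsup_{s\to0}s^2\ln Z_\Lambda\le h\zeta(3)$.

For the reverse inequality take $(P,Q)\in{\cal F}$. The Cauchy identity \cite{BR,macdonald} reads
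\[
Z_{row}(s,t)^PZ_{col}(s,t)^Q=\sum_{\lambda\in H(P,Q)}t^{|\lambda|}\,\omega_\lambda\,\chi_\lambda(s),
\]
where $\omega_\lambda$ counts tableaux of shape $\lambda$ in $P$ letters of $b$-type and $Q$ letters of $f$-type. Such a tableau is determined by how often each letter occurs in each of the first $P$ rows and $Q$ columns. Thus $\omega_\lambda\le(|\lambda|+1)^{(P+Q)^2}$. For fixed $t<1$ the factor $t^{|\lambda|}\omega_\lambda$ is therefore bounded, and the left side is at most $C_tZ_\Lambda(s)$ with $C_t$ independent of $s$. Letting $s\to0$ and then $t\to1$ gives $\liminf_{s\to0}s^2\ln Z_\Lambda\ge h\zeta(3)$.

Finally, the minimizer in (\ref{gibbs}) tends to zero as $x\to\infty$, since $sx\le S_{max}=o(x)$ by (\ref{universal}). If $\ln Z_\Lambda\sim Cs^{-m}$, minimization therefore gives $S_{max}\sim(1+1/m)(mC)^{1/(m+1)}x^{m/(m+1)}$.

\medskip\noindent\textbf{Result 3.} \emph{The bound (\ref{universal}) holds for every state, every choice of types, and every set $\Lambda$, with $x=\ev A/8\pi\gamma\hbar$. If $\Lambda$ is admissible and the $b$-type spins have density $\phi$, then}
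\begin{equation}
\label{Smax}
S_{max}(x)\sim\begin{cases}
\dfrac54\Big(\left[31+(2\phi-1)^2\right]\zeta(5)\Big)^{1/5}x^{4/5}&\text{if $\Lambda$ is unrestricted,}\\[2ex]
\dfrac32\big(2h\,\zeta(3)\big)^{1/3}x^{2/3}&\text{otherwise.}
\end{cases}
\end{equation}
\medskip

The case $\phi=1$ shows that the leading term of (\ref{universal}) cannot be lowered. Forbidding a single diagram, and with it all diagrams that contain it, reduces the exponent from $4/5$ to $2/3$. The model of \cite{MMST} has $h=7/2$.

\section{Discussion}
\label{discussion}

Condensation with logarithmic entropy does not require a spin-statistics theorem for tiles. It holds for every admissible statistics in which some level can be filled without limit. The statistics decides which spin condenses, and the coefficient of the logarithm depends only on that spin and on the number $r$ of long rows.

The coefficient $3$ in equation (\ref{old}) has two sources. One unit comes from fluctuations in the number of tiles, which give the area a relative spread of $1/\sqrt3$. The other two come from condensate states with unrestricted angular momentum. With $N$ fixed and closure imposed, the entropy of that model is bounded however large the horizon is. The condensate then resembles the singlet state of a spin-1 atomic gas \cite{LPB}. For bosons of all spins, closure changes the composition itself. The proportions are those of singlet triples with spins $(\tfrac12,\tfrac12,1)$, and the area per tile rises by about $21\%$.

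Result 3 extends the conclusion of \cite{MMST} from one ensemble to all states. It holds in particular for singlets and for interacting tiles. At $\gamma\simeq0.2734$ the right side of (\ref{universal}) is less than $S_{BH}=2\pi\gamma x$ for all $x\ge14$. No state with $\ev A\ge100\,\hbar$ therefore reaches the Bekenstein-Hawking entropy. For any other fixed $\gamma$ the same is true at large enough area, so the area law reported for Bose counting in \cite{majhi} cannot persist asymptotically.

The bound also shows where the entropy of distinguishable tiles resides. Their Gibbs state commutes with permutations, so it is maximally mixed on each factor $[\lambda]$ in (\ref{SW}). Its entropy is $\ev{\ln\dim[\lambda]}$ plus the entropy of a state of the unrestricted gas. All but $O(A^{4/5})$ of the usual area law is thus inaccessible to permutation-invariant observables.

We can also say how large a degeneracy is needed to evade the bound. Replace $2j+1$ by arbitrary integers $d_j\ge1$, and let $s_0=\limsup_j(\ln d_j)/x_j$. For $s>s_0$ the sum $z(s)$ is finite and $z(ns)\le e^{-(n-1)sx_{1/2}}z(s)$. So $Z_{all}(s)$ is finite and $S_{max}\le sx+O(1)$. On the other hand, one maximally mixed tile of spin $j$ has entropy $\ln d_j$. Hence
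\[
\limsup_{x\to\infty}\frac{S_{max}(x)}{x}=s_0
\]
for every admissible statistics. Reaching $S_{BH}$ at large area requires $\limsup_j(\ln d_j)/a_j\ge1/4\hbar$, which is the holographic rate of \cite{GNP}. This extends the observation of \cite{APS} beyond bosons.

Our results concern permutation statistics, and they do not cover braid statistics such as those of \cite{PR}. Closure was imposed in its large level form. Result 2 covers every entry of Table \ref{tab}, but it leaves open the other statistics with $j_*=1/2$ and $r=1$, as well as those with $j_*>1$.

\appendix

\section{A bound on the single tile partition function}
\label{single}

The intervals of length $(2j+1)/2$ centered at $j(j+1)$, for $j=\tfrac12,1,\dots$, are adjacent and cover $[\tfrac14,\infty)$. The function $u\mapsto e^{-s\sqrt u}$ is convex, so its value at the center of an interval is at most its average over the interval. Summing over $j$ gives
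\[
z(s)=\sum_j(2j+1)e^{-s\sqrt{j(j+1)}}\le2\int_0^\infty e^{-s\sqrt u}\,du=\frac4{s^2}.
\]

\section{The number of cores}
\label{cores}

A core is a tableau with at most $r$ rows in the $d$ letters $w_i$. By Weyl's dimension formula,
\[
\Omega_n=\sum_{\tau}\ \prod_{1\le i<l\le d}\frac{\tau_i-\tau_l+l-i}{l-i},
\]
where $\tau_1\ge\dots\ge\tau_r\ge0$ have sum $n$, and $\tau_l=0$ for $l>r$. The summand is a polynomial in $\tau_1,\dots,\tau_r$. Its part of highest degree is a positive multiple of $\prod_{i<l\le r}(\tau_i-\tau_l)\prod_{i\le r}\tau_i^{d-r}$, which has degree $D-r$. The sum runs over the lattice points of a simplex of dimension $r-1$ dilated by $n$. Passing from Riemann sums to the integral gives (\ref{Omega}), with
\[
\kappa=\frac{(D-1)!}{\prod_{i<l\le d}(l-i)}
\int\prod_{i<l\le r}(u_i-u_l)\prod_{i\le r}u_i^{d-r}\;du_1\cdots du_{r-1}>0 .
\]
The integral is over $u_1\ge\dots\ge u_r\ge0$ with $\sum u_i=1$, and it equals one when $r=1$.

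The values in Table \ref{tab} are most easily read from $\sum_n\Omega_nt^n\sim\kappa(1-t)^{-D}$ as $t\to1$. For $r=1$ this series is $(1-t)^{-d}$, so $\kappa=1$. For $r=d$ the Schur-Littlewood identity gives $(1-t)^{-d}(1-t^2)^{-d(d-1)/2}$, so $\kappa=2^{-d(d-1)/2}$. Removing the columns of height $d$ multiplies this series by $1-t^d$. Hence $\kappa=d\,2^{-d(d-1)/2}$ for $r=d-1$.

\end{document}
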